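\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
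\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\defi}[1]{\emph{#1}}

\title{Exotic dual complexes in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct semistable degenerations of complex projective varieties, of every
dimension $n \geq 2$, whose dual complexes behave like those of Drinfeld's
$p$-adic uniformization. The fundamental group is an infinite Kazhdan group,
finite coverings have rational cohomology only in degrees $0$ and~$n$, and for
$n=2$ the complex is aspherical. In addition, we construct a degeneration of
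complex surfaces for which the fundamental group of the dual complex contains
every finitely presented group and has no non-trivial finite quotient.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{car}, Cartwright carried the divisor theory of Baker and
Norine~\cite{bn} from graphs to the dual complexes of degenerations of any
dimension. For curves, it is clear which spaces such a theory is about, because
every finite connected graph without loops is the dual graph of a
degeneration~\cite[App.~B]{baker}. In higher dimensions, it is not known which
spaces occur. Every finite simplicial complex is the dual complex of a simple
normal crossing variety~\cite{kk,kollar}. However, a smoothing of that variety
turns the complex into a weak tropical complex, subject to the Hodge index
theorem, and this excludes, for example, the closed surfaces of negative Euler
characteristic~\cite{car-excluded}.

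There have been few ways to produce a dual complex with infinite fundamental
group. Curves give graphs, and Abelian varieties give tori. The classical source
of anything essentially different is the uniformization theory of Drinfeld and
Mustafin~\cite{drinfeld,mustafin}, where the dual complex is a quotient of the
building of $\PGL_{n+1}$ over a local field. For $n \geq 2$, its fundamental
group has Kazhdan's property~(T), and by Garland's theorem~\cite{garland}, its
rational cohomology lies in degrees $0$ and~$n$. That construction blows up all
the linear subspaces of a projective space over a finite field, so it has no
counterpart for families of complex varieties. This paper shows that the same
topological behavior nevertheless occurs over~$\CC$, and that far wilder behavior
occurs as well.

By a \defi{degeneration}, we will mean a regular scheme, flat and projective
over $\CC[[t]]$, whose special fiber is a connected, reduced, simple normal
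crossing divisor. Its dual complex is homotopy equivalent to the Berkovich space
of the generic fiber~\cite{berkovich}, so the properties below do not depend on
the choice of a model.

\begin{thm}\label{t:kazhdan}
For every $n \geq 2$, there is a degeneration of relative dimension~$n$ whose
dual complex $\Delta$ has the following properties:
\begin{enumerate}
\item[(i)] The group $\pi_1(\Delta)$ is infinite and has property~(T).
\item[(ii)] There are connected finite coverings of $\Delta$ of arbitrarily
large degree. Every connected covering $\Delta'$ of finite degree~$d$ has
$H^i(\Delta', \QQ) = 0$ for $0 < i < n$ and $\dim H^n(\Delta', \QQ) \geq d$.
\item[(iii)] If $n = 2$, then $\Delta$ is aspherical.
\end{enumerate}
\end{thm}

The examples are explicit. The generic fiber is birational to a Galois covering
of $\PP^n$, branched along the dual variety of a degenerating elliptic curve. Up
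to homotopy, $\Delta$ is a simplicial complex in which the link of each vertex is
the complex of non-degenerate subspaces of a finite Hermitian space, and the
finite coverings of this complex are high-dimensional expanders of bounded
degree. A connected finite covering of $\Delta$ is again the dual complex of a
degeneration, since it defines an \'etale covering of the special fiber, which
extends over $\CC[[t]]$. Cartwright's Jacobian $\Jac(\Delta')$ is a quotient of
$H^1(\Delta', \RR)$~\cite[Sec.~5]{car}, so it vanishes throughout this infinite
tower of degenerations.

Our second theorem shows that there is no restriction at all on the finitely
presented subgroups of $\pi_1(\Delta)$.

\begin{thm}\label{t:universal}
There is a degeneration of relative dimension~$2$ whose dual complex~$\Delta$
has the following properties: every finitely presented group embeds in
$\pi_1(\Delta)$, and $\pi_1(\Delta)$ has no non-trivial finite quotient.
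\end{thm}

\noindent In particular, this group is not residually finite, it is not linear
over any field, and its word problem is unsolvable. We have not found in the
literature any dual complex in residue characteristic~$0$ whose fundamental
group is an infinite Kazhdan group or fails to be residually finite. Hu and
Wu~\cite{hu-wu} recently constructed complex projective surfaces whose usual
fundamental group is infinite and has no non-trivial finite quotient. That is a
different problem, since $\pi_1(\Delta)$ is only a quotient of the fundamental
group of a smooth fiber, and is trivial whenever the reduction is good.

Both theorems come from configuration spaces of points on a degenerating curve.
These spaces have contractible skeleta, but their fundamental groups are braid
groups, which are assembled from smaller braid groups attached to the faces of a
simplex. We replace each of the smaller groups by a finite quotient, chosen by
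means of the twisted cohomology of the punctured curve, and the group assembled
from the finite quotients is what appears in the dual complex. Thus the finite
field, which for Drinfeld is the residue field, enters here as a field of
coefficients.

Several of the ingredients are known. The braid representations are versions of
the Burau representation and of the Long--Moody construction~\cite{long}. On an
elliptic curve, and with complex coefficients, they are the monodromy of the
Riemann--Wirtinger integrals~\cite{ghazouani-pirio,goto}. The amalgams of unitary
groups which we meet, and the associated complexes, come from Phan
theory~\cite{dkm}. What is new is that they arise from degenerations. The idea of
forcing the pieces of a degenerate variety to have finite image in an infinite
group goes back to Bogomolov and Katzarkov~\cite{bk}, and skeleta of quotients by
symmetric groups have been computed by Brown and Mazzon~\cite{brown-mazzon}. We
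do not obtain a classification of dual complexes, and we make no claim of
asphericity for $n \geq 3$.

Here is the plan of the paper. Section~\ref{s:braids} computes the two matrices
on which both constructions rest. In Section~\ref{s:coverings}, we find the dual
complex of any Galois covering of $\PP^n$ branched along the dual variety of a
Tate curve, and in Section~\ref{s:unitary}, we choose the covering and prove
Theorem~\ref{t:kazhdan}. Section~\ref{s:realization} realizes a large class of
quotients of braid groups as fundamental groups of dual complexes.
Section~\ref{s:universal} uses this to prove Theorem~\ref{t:universal}.

\section{Braids and their matrices}\label{s:braids}

In this section, we put coordinates on the twisted cohomology of a punctured
surface and compute the action of two kinds of braids.

Let $Z = \{z_j\}$ be an increasing sequence of positive real numbers, which is
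either indexed by $1, \ldots, n$, or is indexed by $\ZZ$ and tends to $0$
and~$\infty$. Let $\delta_j$ be a counterclockwise circle about the origin which
encloses exactly those $z_i$ with $i \leq j$. In the finite case, we take
$0 \leq j \leq n$. Let $C$ be the complement in $\PP^1$ of finitely many points,
each lying inside all of the circles or outside all of them. In the infinite
case, $C = \CC^*$. We regard the $\delta_j$ as elements of
$\pi_1(C \setminus Z)$ by joining them to a base point along the negative real
axis.

\begin{const}\label{con:coordinates}
Let $R$ be an associative ring, and let
$\chi \colon \pi_1(C \setminus Z) \to R^\times$ be a homomorphism. Suppose that
\begin{equation*}
\chi(\delta_j) = u_j = q^j u,
\end{equation*}
where $q$ is central, and that each $1 - u_j$ is a unit. A $1$-cocycle $c$ for
$\chi$ is the same as an action of $\pi_1(C \setminus Z)$ on $R$ by the affine
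maps $v \mapsto \chi(\gamma) v + c(\gamma)$. The right $R$-module
$H^1(C \setminus Z, \chi)$ consists of these actions, up to conjugation by
translations. In any such action, $\delta_j$ has a unique fixed point~$f_j$, and
so
\begin{equation*}
w_j = f_j - f_{j-1}
\end{equation*}
is a well-defined linear function on $H^1(C \setminus Z, \chi)$.
\end{const}

We write $\sigma_j$ for the half twist which exchanges $z_j$ and $z_{j+1}$, and
$\eta_j$ for the braid in which $z_j$ and $z_{j+1}$ each travel once around the
origin, in opposite directions. Only the subgroups generated by these braids will
matter, so we are free to orient them as we like.

\begin{lem}\label{l:matrices}
The braids $\sigma_j$ and $\eta_j$ preserve~$\chi$. They fix $w_i$ for
$i \neq j, j+1$ and act on the column vector $(w_j, w_{j+1})$ by
\begin{equation}\label{eq:matrices}
S_j = (1-u_j)^{-1}
\begin{bmatrix} 1-q & 1-qu_j \\ q-u_j & (q-1)u_j \end{bmatrix}
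\quad\text{and}\quad
D_j = \begin{bmatrix} q u_j^{-1} & 0 \\ 0 & q u_j \end{bmatrix},
\end{equation}
respectively. On the loops inside $\delta_{j-1}$, and on the loops
outside~$\delta_{j+1}$, they change the affine action only by conjugation with a
translation.
\end{lem}

\begin{proof}
The half twist sends $\delta_j$ to $\delta_{j+1} \delta_j^{-1} \delta_{j-1}$, and
fixes the loops on or inside $\delta_{j-1}$ and on or outside $\delta_{j+1}$. We
normalize $f_j = 0$, so that $f_{j-1} = -w_j$ and $f_{j+1} = w_{j+1}$. Since
$\delta_i$ acts by $v \mapsto u_i v + (1-u_i) f_i$, the new $\delta_j$ acts by
\begin{equation*}
v \mapsto u_j v + (u_j - q) w_j + (1 - q u_j) w_{j+1}.
\end{equation*}
Its fixed point is $f_j' = (1-u_j)^{-1}((u_j-q) w_j + (1-qu_j) w_{j+1})$, and the
new coordinates $(w_j + f_j', w_{j+1} - f_j')$ give the matrix~$S_j$.

The braid $\eta_j$ is the product of the Dehn twists about $\delta_{j-1}$,
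$\delta_j$, and $\delta_{j+1}$, with exponents $1$, $-2$, and~$1$. It fixes the
loops outside $\delta_{j+1}$. Moving inwards, it conjugates the loops in the other
three regions by $\delta_{j+1}$, $\delta_{j+1}\delta_j^{-2}$, and
$\delta_{j+1}\delta_j^{-2}\delta_{j-1}$. The linear parts of these elements are
$qu_j$, $qu_j^{-1}$, and~$1$, which gives~$D_j$.
\end{proof}

Note that $\det S_j = -q$. If $R$ is a field and $q \neq 1$, then no entry of
$S_j$ is zero.

\section{Coverings and their dual complexes}\label{s:coverings}

This section computes the dual complexes of Galois coverings of a configuration
space on the Tate curve. We fix $n \geq 2$ and set $N = n+1$.

Let $\DD$ be a small disc with coordinate $t$, let $\DD^*$ be the punctured disc,
and set $\tau = t^m$ for a positive integer~$m$. Let $T$ be the torus defined by
$z_1 \cdots z_N = 1$, and $\Lambda$ its cocharacter lattice. The affine Weyl group
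$W = \Lambda \rtimes S_N$ acts on $T \times \DD^*$, with $\lambda \in \Lambda$
acting through multiplication by~$\tau^\lambda$. It acts freely on the open set
$\cO$ where the $z_i$ are distinct in $E_t = \CC^*/\tau^\ZZ$, and we define
$\cU = \cO/W$. The fiber $U_t$ is the set of reduced divisors in a complete linear
system of degree $N$ on~$E_t$. In other words, it is the complement in $\PP^n$ of
the dual variety of an elliptic normal curve.

Let $\Log \colon T \times \DD^* \to \Lambda \otimes \RR$ be the map with
coordinates $\log\lvert z_i \rvert / \log\lvert \tau \rvert$. The reflection
hyperplanes of $W$ divide $\Lambda \otimes \RR$ into simplices, the alcoves, each
of which is a fundamental domain. Therefore, a point of $\cU$ gives a
$\tau$-invariant subset $Z \subset \CC^*$, which can be enumerated so that
\begin{equation}\label{eq:enumeration}
\lvert z_j \rvert \leq \lvert z_{j+1} \rvert, \qquad
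z_{j+N} = \tau^{-1} z_j, \qquad z_1 \cdots z_N = 1,
\end{equation}
and the enumeration is unique up to permuting points of equal absolute value. For
a non-empty set $J \subset \ZZ/N$, let $\cU_J \subset \cU$ be the open set where
$\lvert z_j \rvert < \lvert z_{j+1} \rvert$ for all $j \in J$. We take a base
point in $\cU_{\ZZ/N}$ at which $t$ and the $z_j$ are real and positive. The
braids $\sigma_j$ and $\eta_j$, repeated periodically, are loops in~$\cU$. Let
$\ell$ be the loop in which $t$ travels around the origin while
$z_1, \ldots, z_N$ stay fixed.

\begin{lem}\label{l:generators}
The group $\pi_1(\cU_J)$ is generated by $\ell$, by $\eta_1, \ldots, \eta_n$, and
by the $\sigma_j$ with $j \notin J$.
\end{lem}

\begin{proof}
The set $\cU_{\ZZ/N}$ is the product of an open alcove, a compact torus,
and~$\DD^*$, so its fundamental group is generated by $\ell$ and
$\eta_1, \ldots, \eta_n$. A loop in general position in $\cU_J$ leaves this set
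only at finitely many times, at each of which
$\lvert z_j \rvert = \lvert z_{j+1} \rvert$ for a single class $j \notin J$. For
fixed $j$, the enumerated configurations of this kind form a connected set.
Indeed, their arguments range over the complement in a compact torus of the kernel
of $z_{j+1}/z_j$, which is a primitive character because $N \geq 3$. Thus each
crossing can be moved to the one made by~$\sigma_j^{\pm 1}$.
\end{proof}

\begin{const}\label{con:coset}
Let $\rho \colon \pi_1(\cU) \to G$ be a surjection onto a finite group with
$\rho(\ell) = 1$, and let $G_J$ be the image of $\pi_1(\cU_J)$. We define
$\Sigma(\rho)$ to be the $\Delta$-complex which has a simplex of dimension
$\lvert J \rvert - 1$ for each pair of a non-empty $J \subset \ZZ/N$ and a
coset~$gG_J$. The faces of this simplex are the cosets $gG_I$ with $I \subset J$.
\end{const}

Since $\rho(\ell) = 1$, the $G$-covering $\cP \to \cU$ defined by $\rho$ has
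connected fibers over~$\DD^*$, and neither $G$ nor any $G_J$ changes when $m$ is
replaced by a multiple.

\begin{prop}\label{p:dual-complex}
After replacing $m$ by a multiple, there is a degeneration whose generic fiber is
a compactification of the generic fiber of $\cP$, and whose dual complex is
homotopy equivalent to~$\Sigma(\rho)$.
\end{prop}

\begin{proof}
Choose an algebraic family of Weierstrass cubics $\cE \to S$, over a smooth curve,
which is the family $E_t$ near a point $0 \in S$. By the Riemann existence
theorem, the covering $P_t \to U_t$ is algebraic, and it extends algebraically
over the family after a finite base change of~$S$. Any two extensions over $\DD^*$
agree after a further base change. Thus we can assume that $\cP$ is algebraic. Let
$P_K$ be its fiber over $K = \CC((t))$. By semistable reduction~\cite{kkms}, we
can also assume that a smooth compactification of $P_K$ is the generic fiber of a
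degeneration. Berkovich's deformation retraction onto the dual complex preserves
every dense Zariski open set~\cite[Secs.~5 and~8]{berkovich}, so it is enough to
show that $P_K^\an$ is homotopy equivalent to~$\Sigma(\rho)$.

We first build a toroidal model for ordered configurations. The Abelian variety of
$N$-tuples in $E_t$ with sum zero has a finite map to $\prod_{i<j} E_t$, given by
the differences. Let $\cA \to S$ be the normalization, along this map, of the
closure of the image in the fiber power of~$\cE$. It is projective over~$S$ and
has an action of~$S_N$. Over $\DD$, the family $\cE$ is the quotient by $\ZZ$ of
the toric space associated to the subdivision of $\RR$ at the integers. Hence
$\cA$ is $\cT/\Lambda$ over~$\DD$, where $\cT$ is the toric space whose fan is the
cone over the alcove decomposition, as in Mumford's construction~\cite{mumford}.

Let $H \subset \cA$ be the closure of the locus where two of the points coincide.
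For a simplex $s$ of the alcove decomposition, the corresponding chart of $\cT$ is
the product of the orbit $O_s$ with a simplicial affine toric variety. Near~$O_s$,
the components of $H$ are defined by $\tau^k z_i/z_j = 1$, for those monomials
whose hyperplanes contain~$s$, and these monomials are characters of~$O_s$.
Therefore, $(\cA, H)$ is locally the product of a linear hyperplane arrangement
with a simplicial toric variety. We blow up the intersections of the components
of~$H$ in order of increasing dimension, which turns each of these arrangements
into a simple normal crossing divisor. After shrinking~$S$, the result $\cA'$ is
an $S_N$-equivariant toroidal embedding with simplicial cones, whose boundary is
the special fiber together with the preimage of~$H$.

Let $\widetilde\cP$ be the pullback of $\cP$ to ordered configurations, and let
$\widetilde\cX$ be the normalization of $\cA'$ in $\widetilde\cP$. By Abhyankar's
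lemma, $\widetilde\cX$ is also toroidal with simplicial cones. For a toroidal
embedding over the trivially valued field $\CC$, Thuillier constructs a canonical
deformation retraction of the space of valuations with a center onto the extended
cone complex, and it preserves the absolute values of local equations of the
boundary~\cite[Sec.~3]{thuillier}. As in~\cite[Sec.~3.1]{nicaise-xu}, we restrict
it to a level set of~$\lvert t \rvert$. This gives an $S_N$-equivariant deformation
retraction of $\widetilde P_K^\an$ onto the slice of the cone complex where $t$ has
order~$1$. Each cell of the slice is the product of a simplex with the cone
spanned by the rays of the horizontal divisors. Shrinking these cones retracts the
slice equivariantly onto the dual complex $\widetilde\Sigma$ of the special fiber
of~$\widetilde\cX$. Since $P_K^\an = \widetilde P_K^\an/S_N$, it remains to
identify $\widetilde\Sigma/S_N$.

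For a simplex $s$ of the alcove decomposition, let $\cO_s \subset \cO$ be the
preimage under $\Log$ of the open star of~$s$. It is the intersection of $\cO$ with
the neighborhood of $O_s$ in its toric chart defined by
$\lvert \tau^k z_i/z_j \rvert < 1$, for all such monomials which vanish on~$O_s$.
A real one-parameter semigroup from the interior of the cone over~$s$ contracts
this neighborhood onto~$O_s$. The contraction preserves $H$ and the toric strata,
and so it lifts to the normalized covering. Thus the connected components of the
preimage of $O_s \setminus H$ are in bijection with those of the pullback of $\cP$
to~$\cO_s$, and adjacency of strata corresponds to inclusion of components.

It follows that the simplices of $\widetilde\Sigma/S_N$ are the $W$-orbits of pairs
consisting of a simplex $s$ and a component of the pullback of $\cP$ to~$\cO_s$.
Each $s$ is equivalent to a unique face of the fundamental alcove, and its
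stabilizer $W_s$ fixes it pointwise. As $s$ ranges over these faces, the quotients
$\cO_s/W_s$ are exactly the sets~$\cU_J$. Finally, the components of $\cP$ over
$\cU_J$ are the cosets of~$G_J$.
\end{proof}

\begin{ex}
If $G$ is trivial, then the generic fiber is $\PP^n$ and $\Sigma(\rho)$ is a
simplex. If $\rho$ is the permutation action on the $N$ points of $E_t$, then the
generic fiber is an Abelian variety and $\Sigma(\rho)$ is the real torus
$(\Lambda \otimes \RR)/\Lambda$, triangulated by alcoves.
\end{ex}

\section{Unitary complexes}\label{s:unitary}

In this section, we apply Proposition~\ref{p:dual-complex} to a covering whose
groups $G_J$ are finite unitary groups, and deduce Theorem~\ref{t:kazhdan}.

By Dirichlet's theorem, there is a prime $r \equiv -1 \pmod{2N^3}$. Let
$\FF = \FF_{r^2}$, with the involution $\bar x = x^r$, and let $\mu$ be the group
of elements with $x \bar x = 1$, which is cyclic of order $r+1$. We fix a
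generator $u$ of $\mu$ and set
\begin{equation*}
\theta = u^{(r+1)/N^2}, \qquad q = \theta^N, \qquad u_j = q^j u.
\end{equation*}
Then $q$ has order $N$, no $u_j$ equals~$1$, and $-q$ is an $N$th power in~$\mu$.
Moreover, $\theta$ is a $p$th power in $\mu$ for every prime~$p$. If $p$ divides
$N$, this is because $N^3$ divides $r+1$, and otherwise it is because $\theta$ has
order~$N^2$. We take $m$ to be a multiple of $r+1$.

\begin{const}\label{con:unitary}
At a point of $\cU$, enumerate $Z$ as in~(\ref{eq:enumeration}). Let $L$ be the
rank~$1$ local system over $\FF$ on $\CC^* \setminus Z$ with monodromy $q$ around
each point of $Z$, and monodromy $u_j$ along any circle about the origin which
separates $z_j$ from~$z_{j+1}$. These conditions are preserved as the point moves
in~$\cU$, and they determine $L$ up to an isomorphism which is unique up to a
scalar.

Since $q^N = 1$, multiplication by $\tau$ lifts to~$L$. If $k$ is a positive
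multiple of $r^2-1$, then the $k$th power of the lift does not depend on its
choice, and we let $V_k$ be the subspace of $H^1(\CC^* \setminus Z, L)$ fixed by
this power. The projective spaces $\PP(V_k)$ form a local system on $\cU$, and we
write $\rho_k \colon \pi_1(\cU) \to G^{(k)} \subset \PGL(V_k)$ for its monodromy,
where $G^{(k)}$ is the image.
\end{const}

At the base point, $\pi_1(\CC^* \setminus Z)$ is free on the~$\delta_j$. Thus
$H^1(\CC^* \setminus Z, L)$ is the space of all sequences $(w_j)_{j \in \ZZ}$, and
$V_k$ consists of those with period~$Nk$. In particular, $G^{(k)}$ is finite. The
loops $\sigma_j$ and $\eta_j$ act by the blocks~(\ref{eq:matrices}), repeated with
period~$N$, and we write $S_j$ and $D_j$ for these periodic matrices as well. Along
$\ell$, the number of turns made by each point of $Z$ is a multiple of~$m$. So
$\ell$ acts as a product of Dehn twists about the $\delta_j$, with exponents
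divisible by~$m$. As in Lemma~\ref{l:matrices}, it multiplies each $w_j$ by the
$m$th power of an element of $\mu$, and therefore $\rho_k(\ell) = 1$. We set
$\Sigma_k = \Sigma(\rho_k)$.

Let $h_j = c(1-u_{j-1})(1-u_j)/u_j$, with the constant $c$ chosen so that
$h_0 = 1$. This sequence has period $N$, and the ratio
\begin{equation}\label{eq:ratio}
\frac{h_j}{h_{j+1}} = \frac{q-u_j}{1-qu_j}
\end{equation}
is fixed by the involution. Hence $\sum h_j w_j \bar w_j$ is a non-degenerate
Hermitian form on any set of the coordinates. For a non-empty $J \subset \ZZ/N$,
divide the coordinates into blocks by cutting between $j$ and $j+1$ whenever the
class of $j$ is in~$J$. Let $K_J$ be the group of $N$-periodic, block diagonal,
unitary matrices for which the determinants of the blocks in one period have
product~$1$. For example, $K_{\{j\}} \cong \SU_N(r)$.

\begin{lem}\label{l:local-groups}
The subgroup $G_J \subset G^{(k)}$ is the image of $K_J$ in $\PGL(V_k)$.
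\end{lem}

\begin{proof}
We start with the diagonal group $K_{\ZZ/N} = \Lambda \otimes \mu$. The matrix
$\theta^{-2} D_j$ lies in this group, and it has the form
$(e_{j+1}-e_j) \otimes u + \beta_j \otimes \theta$ with $\beta_j \in \Lambda$. The
first terms, for $1 \leq j \leq n$, generate $\Lambda \otimes \mu$. The second
terms are divisible by every prime, so they lie in the Frattini subgroup.
Therefore, the matrices $\theta^{-2} D_j$ generate~$K_{\ZZ/N}$.

The block $S_j$ has the eigenvector $(1,-1)$, with eigenvalue $-q \neq 1$. It fixes
the line $(u_j - q) w_j + (1-qu_j) w_{j+1} = 0$, which is orthogonal to $(1,-1)$
by~(\ref{eq:ratio}). Thus $S_j$ is unitary. As $-q$ is an $N$th power in~$\mu$, a
scalar multiple $S_j'$ of $S_j$ lies in $K_J$ whenever $j \notin J$. By
Lemma~\ref{l:generators}, we need to show that these $S_j'$ and $K_{\ZZ/N}$
generate~$K_J$.

Consider the group generated by $K_{\ZZ/N}$ and one $S_j'$, and its image in the
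projective unitary group of the coordinates $w_j$ and $w_{j+1}$, which is
isomorphic to $\PGL_2(r)$. Since $N \geq 3$, the image contains the whole diagonal
subgroup, which is cyclic of order $r+1$. The matrix $S_j$ has no zero entries, so
it does not normalize that subgroup. By Dickson's classification of the subgroups
of $\PGL_2(r)$~\cite{dickson}, the image is everything. The commutator subgroup of
our group fixes the other coordinates and surjects onto
$\operatorname{PSL}_2(r)$, so it is the group $\SU_2(r) \cong \SL_2(r)$ of this
pair of coordinates.

Conjugating by monomial matrices, we obtain $\SU_2(r)$ for every pair of
coordinates in the same block. Suppose that a non-isotropic vector in a block has
at least two non-zero coordinates. Because $r$ is odd, two of its non-zero terms
$h_i w_i \bar w_i$ have non-zero sum. Since $\SU_2(r)$ is transitive on
non-isotropic lines, we can make one of these two coordinates zero. Thus any
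non-isotropic line can be moved to a coordinate axis. Applying this to one column
at a time reduces any element of $K_J$ to a diagonal matrix.
\end{proof}

\begin{prop}\label{p:unitary-complex}
The complex $\Sigma_k$ is a connected simplicial complex, in which the link of
every vertex is the complex of flags of proper, non-zero, non-degenerate subspaces
of an $N$-dimensional Hermitian space over~$\FF$. It has connected finite coverings
of arbitrarily large degree.
\end{prop}

\begin{proof}
The complex is connected by Proposition~\ref{p:dual-complex}. Since $k \geq 2$, a
matrix on $V_k$ which is block diagonal for each $\{j\} \subset J$ is block
diagonal for~$J$. So Lemma~\ref{l:local-groups} gives
$G_J = \bigcap_{j \in J} G_{\{j\}}$, which says that a simplex is determined by its
vertices. For $j \in J$, the group $K_J$ is the stabilizer of a coordinate flag in
$K_{\{j\}} \cong \SU_N(r)$. By Witt's theorem, the latter group is transitive on
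the non-degenerate flags of each type, and this identifies the links.

If $k$ divides $k'$, then restriction to $V_k$ is a surjection
$G^{(k')} \to G^{(k)}$ which is injective on each~$G_J$. Hence
$\Sigma_{k'} \to \Sigma_k$ is a covering, of degree
$\lvert G^{(k')} \rvert / \lvert G^{(k)} \rvert$. For each $j$, the group
$G^{(k')}$ contains a monomial matrix which exchanges the indices $j$ and $j+1$
periodically. A product of these permutations sends $1$ to $1+N$, and such a
product has order at least $k'$ on $\ZZ/Nk'$. So the degrees are unbounded.
\end{proof}

We will use two results on a finite, connected, pure $n$-dimensional simplicial
complex $\Sigma$ whose links of positive dimension are connected. Weight each
simplex by the number of facets containing it, and define the \defi{eigenvalue} of
a link to be the second largest eigenvalue of the weighted random walk on its
$1$-skeleton. First, if all $1$-dimensional links have eigenvalue at most
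$\lambda$, with $0 \leq \lambda < 1/n$, then all $d$-dimensional links have
eigenvalue at most $\lambda/(1-(d-1)\lambda)$~\cite{oppenheim}. Second, if
$0 < i < n$ and the links of all $(i-1)$-simplices have eigenvalue less than
$1/(i+1)$, then $H^i(\Sigma, \mathcal H) = 0$ for every unitary representation of
$\pi_1(\Sigma)$ on a Hilbert space~$\mathcal H$. This is Garland's method, in the
form given by Ballmann and \'Swi\k{a}tkowski~\cite{bs}.

\begin{proof}[Proof of Theorem~\ref{t:kazhdan}]
By Proposition~\ref{p:dual-complex}, it suffices to prove (i), (ii), and~(iii)
for~$\Sigma_k$. Its links of positive dimension are connected, since by
Lemma~\ref{l:generators}, the corresponding groups $G_J$ are generated by
stabilizers of ridges.

A $1$-dimensional link is either a complete bipartite graph, whose eigenvalue
is~$0$, or the incidence graph of the non-degenerate points and lines of a
Hermitian projective plane over~$\FF$. The latter is regular of degree $r^2-r$. It
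is an induced subgraph of the incidence graph of the whole plane, whose adjacency
matrix has eigenvalues $\pm(r^2+1)$, each once, and~$\pm r$. By Cauchy interlacing,
the link has eigenvalue at most $r/(r^2-r) = 1/(r-1)$. Therefore, all links of
positive dimension have eigenvalue at most $1/(r-n)$, which is less than~$1/n$.

It follows that $H^i(\Sigma_k, \mathcal H) = 0$ for $0 < i < n$ and all
unitary~$\mathcal H$. For $i=1$, this gives property~(T), by the
Delorme--Guichardet theorem~\cite[Thm.~2.12.4]{bhv}, and the group is infinite by
Proposition~\ref{p:unitary-complex}. Permutation representations give the vanishing
in~(ii). Each ridge lies in $r^2-r \geq 2N$ facets, so a finite covering with $f$
facets has at most $f/2$ ridges. Its $n$th Betti number is then at least~$f/2$,
which is at least the degree of the covering.

Finally, if $n=2$, then the links of vertices are subgraphs of the incidence graph
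of a projective plane, and so they have no cycle of length less than~$6$. With
equilateral triangles, $\Sigma_k$ is non-positively curved, and hence its universal
covering is contractible~\cite[II.4.1 and~II.5.6]{bh}.
\end{proof}

\begin{ex}
For $n=2$, we can take $r = 53$. The surface is birational to a Galois covering of
the plane, branched along the sextic with nine cusps which is dual to a cubic. Each
edge of $\Sigma_k$ lies in $2756$ triangles. If all structure constants are set
equal to $1378$, then each local intersection matrix has one positive eigenvalue,
and its other eigenvalues are at most $53 - 1378$. So $\Sigma_k$ is itself a
tropical complex in the sense of~\cite{car}, although we do not claim that these
are the structure constants of our model.
\end{ex}

\section{Realization of groups}\label{s:realization}

A group without finite quotients cannot be reached by the finite Galois coverings
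of Section~\ref{s:coverings} alone. In this section, we give a second way to
produce degenerations, which controls only the fundamental group, but needs no
global finite quotient.

Let $C$ and $Z = \{z_1, \ldots, z_n\}$ be as in Section~\ref{s:braids}, with
punctures on both sides of the circles. Let $C_L$ be the part of $C$
inside~$\delta_n$, and $C_R$ the part outside~$\delta_0$. We write $B$, $B_L$,
and~$B_R$ for the braid groups on $n$ strands of $C$, $C_L$, and~$C_R$, based
at~$Z$. The group $B$ is generated by the $\sigma_j$, the motions of $z_1$ inside
$\delta_1$, and the motions of $z_n$ outside $\delta_{n-1}$. In particular, it is
generated by the images of $B_L$ and~$B_R$.

\begin{thm}\label{t:realization}
Let $\Gamma$ be the quotient of $B$ by the normal closure of the images of a
subgroup of finite index in $B_L$ and a subgroup of finite index in~$B_R$. Then
$\Gamma$ is the fundamental group of the dual complex of a degeneration of relative
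dimension~$2$.
\end{thm}

We work analytically, over a disc $\DD$ which we shrink whenever necessary. A
\defi{family} is a closed analytic subvariety $\cY \subset \PP^M \times \DD$ with
no component contained in a fiber, and when an operation produces such components,
we discard them. The phrase ``for small $t$'' will mean for all sufficiently small
$t$ in the sequence $1, 1/2, 1/3, \ldots$.

\begin{defn}
Let $\cU$ be a dense Zariski open subset of a family, such that $U_t$ is smooth and
connected for small~$t$. A \defi{special loop} is a loop in $U_0$ along which
$\cU \to \DD$ is smooth. It can be pushed into $U_t$ for small $t$, uniquely up to
free homotopy, and so can a homotopy through special loops. We say that a principal
$\Gamma$-bundle $\cP \to \cU$ \defi{presents}~$\Gamma$ if there are finitely many
special loops such that, for small $t$, the monodromy $\pi_1(U_t) \to \Gamma$ is
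surjective and its kernel is normally generated by these loops.
\end{defn}

\begin{lem}\label{l:hyperplane}
If $\cP \to \cU$ presents $\Gamma$ and the relative dimension is at least~$3$, then
so does its restriction to a very general hyperplane section.
\end{lem}

\begin{proof}
For a smooth connected quasi-projective variety of dimension at least~$3$, a
general hyperplane section is smooth and connected and has the same fundamental
group~\cite[II.1.2 and~II.5.1]{gm}. We choose a hyperplane which is general for the
countably many $U_t$ and for each component of the part of $U_0$ where
$\cU \to \DD$ is smooth. The special loops can then be moved into the hyperplane
section.
\end{proof}

\begin{lem}\label{l:braid-family}
There is a bundle $\cP \to \cU \subset \cY$ presenting $\Gamma$, such that $Y_0$ is
a finite union of Zariski closed sets, each of which has an open neighborhood
$\cV \subset \cY$ for which $\cP$ has finite monodromy on $\cV \cap \cU$.
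\end{lem}

\begin{proof}
Let $y_k$ be the braid in which $z_1, \ldots, z_k$ travel once around the origin.
Choose $m \geq n+2$ so that $y_n^m$ is trivial in~$\Gamma$. We place the inner
punctures of $C$ at $t^m a_i$ and the outer ones at $b_i$, for constants
$a_i, b_i \in \CC^*$, and let $\cU^* \subset \PP^n \times \DD^*$ be the resulting
family of configuration spaces. Let $\ell_k$ be the loop in which $t$ travels
around the origin, the first $k$ points are constant multiples of $t^m$, and the
others are fixed. Then $\pi_1(\cU^*) = B \rtimes \langle \ell_0 \rangle$ and
$\ell_k = y_k^m \ell_0$. The loop $\ell_0$ commutes with $B_R$, and $\ell_n$
commutes with~$B_L$. Therefore, $B \to \Gamma$ extends to $\pi_1(\cU^*)$, with both
$\ell_0$ and $\ell_n$ sent to~$1$. This defines $\cP$ on~$\cU^*$.

For $0 \leq j \leq m$, let $\phi_j \colon \cU^* \to \PP^n$ send a configuration to
the divisor on $\PP^1$ obtained by multiplying it by~$t^{-j}$. Let $\cY$ be the
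closure of the graph of $(\phi_0, \ldots, \phi_m)$. Along a sequence converging to
a point $y \in Y_0$, each of the $n$ points has a limit in $\CC^*$ for at most one
of the rescalings. Hence $\phi_j(y) = k[0] + (n-k)[\infty]$ for some $0 < j < m$
and some~$k$. These conditions define finitely many closed sets covering~$Y_0$.
Each has a neighborhood whose intersection with $\cU^*$ consists of the
configurations with $k$ points inside the circle of radius $\lvert t \rvert^j$ and
the others outside it. The fundamental group of this set is generated by $\ell_k$
and by commuting subgroups of $B_L$ and~$B_R$, the first of which contains~$y_k$.
So its image in $\Gamma$ is finite.

Using $\phi_0$, the open set of $\PP^n \times \DD$ consisting of divisors which do
not contain $0$ embeds in~$\cY$. Thus the configuration space of
$\PP^1 \setminus \{0, b_i\}$ is an open subset of $Y_0$ along which $\cY \to \DD$ is
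smooth. Its fundamental group is $B_R$, and $\cP$ extends across it because
$\ell_0$ maps to~$1$. In the same way, $\phi_m$ gives an open subset of $Y_0$ with
fundamental group~$B_L$. We let $\cU$ be the union of these two sets with~$\cU^*$.
As special loops, we take finite generating sets for the two subgroups of finite
index.
\end{proof}

We next remove the branching of~$\cP$. The argument is a relative version of the
Godeaux--Serre construction, as applied by Koll\'ar to orbifold fundamental groups
(see~\cite{abckt}).

\begin{lem}\label{l:unramified}
There is a family $\cS$ of relative dimension~$2$ and a bundle on all of $\cS$
which presents $\Gamma$ and has finite monodromy on every irreducible subvariety
of~$S_0$.
\end{lem}

\begin{proof}
We start from Lemma~\ref{l:braid-family}, normalize $\cY$, and shrink $\DD$ so that
the sets $\cV$ cover~$\cY$. Over each $\cV \cap \cU$, the bundle is a disjoint union
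of finite coverings. By the Grauert--Remmert extension theorem, $\cP$ extends to a
normal space $\overline\cP$, with a proper action of $\Gamma$ whose quotient
is~$\cY$. Let $\cM \to \overline\cP$ be the canonical resolution of
singularities~\cite{bierstone-milman}. It is $\Gamma$-equivariant, and after
shrinking~$\DD$, it is a finite sequence of blow-ups and is smooth over~$\DD^*$.

Let $E$ be the sum of three copies of the tangent bundle of $\cM$ and three copies
of the trivial line bundle, and set $\cW = \PP(E)/\Gamma$. The stabilizers have
bounded order, so a power of an equivariant relatively ample bundle for
$\PP(E) \to \overline\cP$ descends to a relatively ample bundle for $\cW \to \cY$.
Thus $\cW$ is a family. A non-trivial element of $\Gamma$ fixing a point of $\cM$
has finite order and does not fix a neighborhood, so it acts non-trivially on the
tangent space. Each of its eigenspaces in the fiber of $E$ then has codimension at
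least~$3$. Hence $\PP(E) \to \cW$ is a principal bundle over a Zariski open set
$\cW^\circ$ whose complement has codimension at least~$3$ in each fiber
over~$\DD$.

The set $\cW^\circ$ contains a dense open subset which is a projective bundle
over~$\cU$, and $W_t^\circ$ is smooth for $t \neq 0$. So $\pi_1(U_t)$ surjects onto
$\pi_1(W_t^\circ)$, compatibly with the monodromy, and lifting the special loops
shows that the bundle on $\cW^\circ$ presents~$\Gamma$. We apply
Lemma~\ref{l:hyperplane} until the relative dimension is~$2$. The resulting family
$\cS$ lies in~$\cW^\circ$. Any irreducible subvariety of $S_0$ maps into one of the
sets~$\cV$, over which the components of $\overline\cP$ have finite stabilizers,
and so its monodromy is finite.
\end{proof}

The main step is to make these finite monodromy groups trivial, without changing
the fundamental group of the nearby fibers. We do this with complete intersections
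which are general for $t \neq 0$, but split for $t = 0$.

\begin{lem}\label{l:split}
There is a family $\cZ$ of relative dimension~$2$ and a bundle on all of $\cZ$
which presents $\Gamma$ and has a section over a dense Zariski open subset of every
irreducible subvariety of the special fiber.
\end{lem}

\begin{proof}
Let $\cS \subset \PP^M \times \DD$ be as in Lemma~\ref{l:unramified}. By Noetherian
induction and the primitive element theorem, there are distinct irreducible closed
subvarieties $Q_1, \ldots, Q_s$ of~$S_0$, including its components, and non-empty
open sets $Q_j^\circ = Q_j \cap \{g_j \neq 0\}$, with $g_j$ homogeneous, which have
the following two properties. The $Q_j^\circ$ cover~$S_0$, and a connected
component $\widetilde Q_j$ of the bundle over $Q_j^\circ$ is the zero set in
$Q_j^\circ \times \mathbb A^1$ of a monic polynomial $p_j(x)$ with simple roots,
say of degree~$d_j$.

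Let $x_0, \ldots, x_s$ be coordinates on $(\PP^1)^{s+1}$. For $e$ sufficiently
large, the expression
\begin{equation}\label{eq:split}
g_j^e \, p_j(x_0) \cdots p_j(x_s)
\end{equation}
is the restriction to $Q_j \times (\PP^1)^{s+1}$ of a multihomogeneous polynomial
$F_j$ on $\PP^M \times (\PP^1)^{s+1}$, of degree $d_j$ in each~$x_i$. We choose
$F_j$ generally among such polynomials. Then, over any given point outside $Q_j$,
it is a general polynomial of its degree in the~$x_i$. Let $F_j'$ be a very general
polynomial with the same multidegree as $F_j$, and define the family
\begin{equation*}
\cZ' = \{F_1 + tF_1' = \cdots = F_s + tF_s' = 0\}
\subset \cS \times (\PP^1)^{s+1}.
\end{equation*}
For small $t$, the fiber $Z_t'$ is a general complete intersection of very ample
divisors, of dimension~$3$. So it is smooth, and $\pi_1(Z'_t) \to \pi_1(S_t)$ is an
isomorphism by the Lefschetz theorem.

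We pull the bundle back to~$\cZ'$. If $V$ is an irreducible subvariety of $Z_0'$,
then a dense open subset of $V$ maps into some~$Q_j^\circ$. By~(\ref{eq:split}),
some $p_j(x_i)$ vanishes on this subset, and the coordinate $x_i$ gives a section of
the bundle.

It remains to lift the special loops. Such a loop lies in a component $Q_j$
of~$S_0$, and we can move it into~$Q_j^\circ$. It has trivial monodromy, so it lifts
to~$\widetilde Q_j$. Consider the subset of $\widetilde Q_j \times (\PP^1)^s$
defined by
\begin{equation*}
p_j(x_0) = 0, \qquad p_j(x_i) \neq 0 \text{ for } i > 0, \qquad
F_l = 0 \text{ for } l \neq j.
\end{equation*}
A general point of $Q_j$ lies on no other~$Q_l$. By the choice of the $F_l$, over a
dense Zariski open subset of $\widetilde Q_j$, this set is a smooth family of
non-empty connected curves, which are cut out transversally. In particular,
$\cZ' \to \DD$ is smooth along it wherever $\cS \to \DD$ is smooth. We move the loop
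into this open subset and lift it, which is possible because the fibers are
connected. This gives a special loop in $\cZ'$ with the required class in
$\pi_1(Z_t') = \pi_1(S_t)$. So the bundle on $\cZ'$ presents $\Gamma$, and one
application of Lemma~\ref{l:hyperplane} gives~$\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:realization}]
By Chow's theorem, the family $\cZ$ of Lemma~\ref{l:split} is a projective scheme
over the ring of convergent power series. After a base change, semistable
reduction~\cite{kkms} gives a projective morphism $\cX \to \cZ$, which is an
isomorphism for $t \neq 0$, such that $\cX$ is smooth and $X_0$ is a reduced simple
normal crossing divisor. Its base change to $\CC[[t]]$ is a degeneration. Let
$\Delta$ be the dual complex.

Since $X_0$ is reduced, $\pi_1(X_t)$ surjects onto $\pi_1(\cX) = \pi_1(X_0)$. The
coverings of $\Delta$ correspond to the coverings of $X_0$ which are trivial on
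each component. Our bundle has a section over a dense Zariski open subset of each
component, and the components are smooth, so it is trivial on them. Therefore, the
monodromy factors into surjections
\begin{equation*}
\pi_1(X_t) \to \pi_1(\Delta) \to \Gamma.
\end{equation*}
For suitable $t$, the kernel of the composition is normally generated by the special
loops. The locus where $\cZ \to \DD$ is smooth remains smooth after base change, and
over this locus, $\cX \to \cZ$ is an isomorphism outside a set of codimension~$2$.
After moving a special loop off that set, it lifts to a loop in a single component
of~$X_0$, which is trivial in~$\pi_1(\Delta)$. Hence $\pi_1(\Delta) \to \Gamma$ is an
isomorphism.
\end{proof}

\section{Universal groups}\label{s:universal}

In this section, we prove Theorem~\ref{t:universal} by applying
Theorem~\ref{t:realization} to braid representations over a non-commutative ring.
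The two halves of the curve each see only a finite ring, but $\Gamma$ will see their
amalgamated product.

We write $[x,y] = xyx^{-1}y^{-1}$. Recall that the Steinberg group $\St_n(R)$ has
generators $x_{ij}(a)$, for $i \neq j$ and $a \in R$, and relations
\begin{gather*}
x_{ij}(a) x_{ij}(b) = x_{ij}(a+b), \qquad
[x_{ij}(a), x_{jk}(b)] = x_{ik}(ab) \text{ for } i \neq k, \\
[x_{ij}(a), x_{kl}(b)] = 1 \text{ for } j \neq k,\ i \neq l.
\end{gather*}
It maps to $\GL_n(R)$ by sending $x_{ij}(a)$ to the elementary matrix~$e_{ij}(a)$.
The commutator calculations in the next lemma are of the kind used to prove finite
presentation of Steinberg groups~\cite{krstic-mccool}.

\begin{lem}\label{l:amalgam}
Let $R_0$ be a common subring of $R_1$ and $R_2$, and let $n \geq 5$. Suppose that
homomorphisms $\phi_1 \colon \St_n(R_1) \to \Gamma$ and
$\phi_2 \colon \St_n(R_2) \to \Gamma$ agree on $\St_n(R_0)$, and that
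$\phi_1(x_{ij}(a))$ commutes with $\phi_2(x_{kl}(b))$ whenever $i$, $j$, $k$,
and~$l$ are distinct. Then they extend to a homomorphism
$\St_n(R_1 *_{R_0} R_2) \to \Gamma$.
\end{lem}

\begin{proof}
We consider arrays $a = (a_{ij})_{i \neq j}$ of elements of~$\Gamma$. Each element
of $R_1$ or $R_2$ gives an array, and we write $\mathbf 1$ for the array of the
identity. Call $a$ and $b$ \defi{compatible} if $a_{ij}$ commutes with $b_{kl}$
whenever $j \neq k$ and $i \neq l$. Call $a$ \defi{admissible} if it is compatible
with $\mathbf 1$ and with itself, and
$[a_{ij}, \mathbf 1_{jk}] = a_{ik} = [\mathbf 1_{ij}, a_{jk}]$ for distinct indices.

The arrays coming from $R_1$ and $R_2$ are admissible, and we claim that they are
pairwise compatible. Let $a$ come from $R_1$ and $b$ from $R_2$, and let $h$ denote
a new index. Writing $b_{il} = [\mathbf 1_{ih}, b_{hl}]$ and
$b_{kj} = [b_{kh}, \mathbf 1_{hj}]$ shows that $a_{ij}$ commutes with $b_{il}$ for
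$l \neq j$ and with $b_{kj}$ for $k \neq i$. It then commutes with
$b_{ij} = [\mathbf 1_{ih}, b_{hj}]$ as well. So all of these arrays lie in a maximal
set $\mathcal R$ of pairwise compatible admissible arrays.

We make $\mathcal R$ into a ring. By maximality, it is closed under entrywise
products and inverses, which give the addition. For the multiplication, we use the
following identity: if $x$ commutes with $z$, and $[y,z]$ commutes with both $[x,y]$
and~$z$, then
\begin{equation}\label{eq:commutator}
[x,[y,z]] = [[x,y],z].
\end{equation}
Indeed, $x[y,z]x^{-1} = [[x,y]y,z] = [y,z][[x,y],z]$. For $a, b \in \mathcal R$,
applying~(\ref{eq:commutator}) to $a_{ij}$, $\mathbf 1_{jl}$, and $b_{lk}$ shows that
\begin{equation*}
(ab)_{ik} = [a_{ij}, b_{jk}]
\end{equation*}
does not depend on~$j$. Since $n \geq 5$, we can choose $j$ to avoid any four
indices. So $ab$ is compatible with every array which is compatible with $a$
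and~$b$, and thus with $\mathcal R$ and with itself. For $c \in \mathcal R$, we can
now apply~(\ref{eq:commutator}) to $a_{ij}$, $b_{jk}$, and $c_{kl}$, to get
$[a_{ij}, (bc)_{jl}] = [(ab)_{ik}, c_{kl}]$. Taking $c$ or $a$ to be $\mathbf 1$
shows that products are admissible, and so they lie in~$\mathcal R$. The general
case is then associativity. Distributivity follows by expanding the commutator of a
product.

The maps from $R_1$ and $R_2$ to $\mathcal R$ are ring homomorphisms which agree
on~$R_0$, so they extend to $R_1 *_{R_0} R_2$. By construction,
$x_{ij}(a) \mapsto a_{ij}$ defines a homomorphism $\St_n(\mathcal R) \to \Gamma$.
\end{proof}

From now on, $\FF = \FF_{13}$, and $A$ is a non-zero finitely presented
$\FF$-algebra. By adding generators, we can find a finite-dimensional generating
subspace $V \subset A$, containing~$1$, such that the relations of $A$ are generated
by the kernel of $V \otimes V \to A$. Inside the matrix ring $M_3(A)$, with matrix
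units $E_{ij}$, we set $\epsilon = E_{12} + E_{23}$ and define the finite rings
\begin{equation*}
R_1 = \begin{bmatrix} \FF & V & V^2 \\ 0 & \FF & V \\ 0 & 0 & \FF \end{bmatrix},
\qquad R_2 = M_3(\FF), \qquad R_0 = \FF[\epsilon].
\end{equation*}
The following lemma adapts a construction of Neeman, Ranicki, and
Schofield~\cite{nrs}.

\begin{lem}\label{l:ring}
The inclusion of $A$ in $M_3(A)$ as the scalar matrices factors through the natural
map $R_1 *_{R_0} R_2 \to M_3(A)$.
\end{lem}

\begin{proof}
In $R = R_1 *_{R_0} R_2$, let $E_{ij}$ with $i \leq j$ denote the matrix units
of~$R_1$. The transpose $\nu \in R_2$ of $\epsilon$ satisfies
$\epsilon^2\nu^2 + \nu\epsilon = 1$ and $\epsilon\nu + \nu^2\epsilon^2 = 1$.
Multiplying these on both sides by the $E_{ii}$ gives
\begin{equation*}
E_{11} = E_{13} \nu^2 E_{11}, \qquad E_{22} = E_{22} \nu E_{12}, \qquad
E_{33} = E_{33} \nu^2 E_{13}.
\end{equation*}
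So $E_{13} = E_{12}E_{23}$ is invertible between the corresponding idempotents, and
hence so are $E_{12}$ and~$E_{23}$. Therefore, the $E_{ij}$ extend uniquely to a
full system of matrix units, and $R = M_3(R')$, where $R'$ is their centralizer. The
three off-diagonal entries of $R_1$ give linear maps $\iota_{12}$, $\iota_{23}$, and
$\iota_{13}$ to~$R'$, which preserve~$1$ and satisfy
$\iota_{12}(v)\iota_{23}(v') = \iota_{13}(vv')$. Setting $v$ or $v'$ equal to~$1$
shows that they agree on~$V$. Thus they respect the relations of $A$ and define the
required homomorphism $A \to R'$.
\end{proof}

We will use Section~\ref{s:braids} with $q = -1$ and $u = 2 + \epsilon \in R_0$.
Then $u_j = \pm u$, and both $1-u$ and $1+u$ are units.

\begin{lem}\label{l:elementary}
The subgroup of $\GL_2(R_0)$ generated by $S_j$ and $D_j$ contains all elementary
matrices.
\end{lem}

\begin{proof}
Modulo $\epsilon$, the diagonal matrix $D_j$ has order~$6$ in $\PGL_2(\FF)$, and
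$S_j$ has no zero entries. By Dickson's classification, the reduction of our group
contains $\SL_2(\FF)$. Let $P$ be the subgroup of elements which reduce to upper
unitriangular matrices. It lies in $1 + \mathfrak n$, for a subalgebra $\mathfrak n$
with $\mathfrak n^6 = 0$. Since $6 < 13$, Lazard's correspondence~\cite{lazard}
shows that $\log P$ is an $\FF$-subspace of~$\mathfrak n$. It is stable under
conjugation by $D_j^{13}$, whose entries lie in~$\FF$. This conjugation has the
distinct eigenvalues $4^{-1}$, $1$, and~$4$ on the upper right, diagonal, and lower
left entries. Projecting to the first eigenspace shows that $P$ contains $e_{12}(c)$
for a unit~$c$. Conjugation by $D_j$ multiplies $c$ by~$u^{-2}$, whose powers
span~$R_0$. So we obtain all of $e_{12}(R_0)$, and likewise $e_{21}(R_0)$.
\end{proof}

\begin{prop}\label{p:steinberg}
For each even $n \geq 6$, there is a group $\Gamma$ as in
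Theorem~\ref{t:realization} and a homomorphism $\phi \colon \St_n(A) \to \Gamma$,
such that the kernel of $\phi$ maps trivially to $\GL_n(A)$, and the normal closure
of the image of $\phi$ has finite index.
\end{prop}

\begin{proof}
Let $\gamma_1, \ldots, \gamma_s$ be standard loops around the inner punctures, with
product~$\delta_0$, and let $\gamma_1', \ldots, \gamma_s'$ be standard loops around
the outer punctures, with product~$\delta_n^{-1}$. The rings $R_1$ and $R_2$ are
generated by their units. So, for large $s$, we can choose a homomorphism
$\pi_1(C) \to M_3(A)^\times$ which sends $\delta_0$ to $u$, the $\gamma_i$ to units
generating $R_1$, and the $\gamma_i'$ to units generating~$R_2$. Let $\chi$ be its
product with the sign character of the double covering of $\PP^1$ branched at~$Z$.

The group $\pi_1(C \setminus Z)$ is free on the $\delta_j$ and on the $\gamma_i$ and
$\gamma_i'$ with $i < s$. Thus $H^1(C \setminus Z, \chi)$ is a free $M_3(A)$-module,
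with coordinates
\begin{equation*}
a_i = \gamma_i(f_0) - f_0, \qquad w_1, \ldots, w_n, \qquad
b_i = \gamma_i'(f_n) - f_n \qquad (i < s).
\end{equation*}
As $Z$ moves, these modules form a local system up to sign, which gives a
representation $\rho$ of $B$ by matrices modulo~$\pm 1$. A braid in $B_L$ fixes the
loops outside $\delta_n$ and rewrites those inside $\delta_n$ in terms of each
other, so its matrix has entries in~$R_1$. Similarly, the matrices of $B_R$ have
entries in~$R_2$. The kernels of $\rho$ on $B_L$ and $B_R$ therefore have finite
index, and we use them to define~$\Gamma$. Then $\rho$ factors through $\Gamma$ and
is injective on the images $\Gamma_L$ and $\Gamma_R$ of $B_L$ and~$B_R$.

We index elementary matrices by the coordinates $w_1, \ldots, w_n$. By
Lemma~\ref{l:elementary}, every elementary matrix over $R_0$ is the image of a word
in the $\sigma_j$ and $\eta_j$, and such a word lies in both $\Gamma_L$
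and~$\Gamma_R$. We claim that the braids of $z_1$, $z_2$, and~$z_3$
inside~$\delta_3$ give $e_{ij}(R_1)$ for all $i, j \leq 3$. The elements $a$ for
which they give $e_{ij}(a)$ form a ring, independent of $i$ and~$j$, which
contains~$R_0$. So it suffices to show that this ring contains $g = \chi(\kappa)$,
for each $\kappa = \gamma_l \cdots \gamma_s$.

The braid in which $z_1$ travels around the punctures enclosed by $\kappa$ fixes
$\delta_1$ and sends $\xi = \delta_0^{-1}\delta_1$ to $\kappa\xi\kappa^{-1}$. Its
matrix $M$ differs from the identity only in the rows and columns of $w_1$ and
the~$a_i$. To find its entry $M_{11}$ at $w_1$, set $f_0$ and all $a_i$ equal
to~$0$. Then $\xi$ acts by $v \mapsto -v + u^{-1}(1+u)w_1$, so the new loop
$\delta_0 = \delta_1 \kappa \xi^{-1} \kappa^{-1}$ acts by
$v \mapsto uv + u(1-g)u^{-1}(1+u)w_1$. Computing its fixed point gives
\begin{equation*}
M_{11} - 1 = -(1-u)^{-1} u (1-g) u^{-1} (1+u).
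\end{equation*}
On the other hand, multiplying out the matrices shows that
\begin{equation*}
[e_{31}(1), [M, e_{12}(1)]] = e_{32}(M_{11} - 1).
\end{equation*}
The factors on either side of $1-g$ are units of $R_0$, and the claim follows.

By symmetry, the last three strands, moving outside $\delta_{n-3}$, give the
elementary matrices over $R_2$ in the last three indices. Conjugating by signed
permutation matrices, which are products of elementary matrices over~$R_0$, we
obtain homomorphisms $\St_n(R_1) \to \Gamma_L$ and $\St_n(R_2) \to \Gamma_R$, and
these agree on~$\St_n(R_0)$. The elements $x_{12}(R_1)$ and $x_{n-1,n}(R_2)$ commute
in~$\Gamma$, because they are represented by braids with disjoint supports.
Conjugating again gives the same for any four distinct indices.
Lemmas~\ref{l:amalgam} and~\ref{l:ring} now give $\phi$, and $\rho \circ \phi$ sends
$x_{ij}(a)$ to~$e_{ij}(a)$. These matrices fix the coordinates~$a_i$, so no
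information is lost modulo~$\pm 1$, and the statement about the kernel follows.

Finally, the normal closure of the image of $\phi$ contains the $x_{ij}(1)$, and
hence, by taking commutators, the image of~$\St_n(R_0)$. Since $R_0$ is a local ring
and $\det S_j = 1$, it contains every~$\sigma_j$. The quotient is thus generated by
the motions of $z_1$ inside $\delta_1$ and those of $z_n$ outside~$\delta_{n-1}$.
These form commuting subgroups of the finite groups $\Gamma_L$ and $\Gamma_R$, so
the quotient is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
By the theorems of Higman and of Baumslag, Dyer, and Miller~\cite{higman,bdm}, there
is a finitely presented acyclic group $H$ which contains every finitely presented
group. We take
\begin{equation*}
A = \FF[H] \otimes_\FF
\FF\langle a, b, a', b' \rangle / (a'a - 1,\ b'b - 1,\ a'b,\ b'a).
\end{equation*}
The second factor is non-zero, because it acts on any infinite-dimensional vector
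space. In a finite quotient of $A$, the element $a$ would be invertible, which
forces $b' = 0$ and $1 = 0$. For a homomorphism from $\St_n(A)$ to a finite group,
the elements $c$ for which $x_{ij}(c)$ is killed form a two-sided ideal of finite
index. Hence every such homomorphism is trivial.

Let $\GL(A)$ and $\St(A)$ be the direct limits over~$n$. The group $\St(A)$ is a
central extension of the commutator subgroup of $\GL(A)$~\cite[Secs.~3
and~5]{milnor}. Since $H$ is acyclic, the inclusion
$H \subset \GL_1(A) \subset \GL(A)$ lands in the commutator subgroup and lifts
to~$\St(A)$. Since $H$ is finitely presented, the lift factors through $\St_n(A)$
for some even $n \geq 6$. Let $\Gamma$ and $\phi$ be as in
Proposition~\ref{p:steinberg}, and let $\Gamma'$ be the normal closure of the image
of~$\phi$. Then $H$ embeds in~$\Gamma'$. Moreover, $\Gamma'$ is generated by
quotients of $\St_n(A)$, so it has no non-trivial finite quotient. By
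Theorem~\ref{t:realization}, $\Gamma$ is the fundamental group of the dual complex
of a degeneration of surfaces. The subgroup $\Gamma'$ has finite index, and the
corresponding \'etale covering is the required degeneration.
\end{proof}

\begin{rmk}
The same dual complexes occur over any complete discrete valuation ring whose residue
field is algebraically closed, of characteristic zero or sufficiently large. Indeed,
by N\'eron desingularization, $\CC[[t]]$ is a direct limit of smooth
$\QQ[t]$-algebras. So a degeneration descends to a smooth algebra over
$\ZZ[1/d][t]$, for some~$d$, together with its local equations $x_1 \cdots x_j = t$
and its smooth, geometrically connected strata. By Hensel's lemma, this algebra maps
to the given ring with $t$ sent to a uniformizer, and the base change has the same
dual complex.
\end{rmk}

\end{document}
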